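\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bt}{\bar\tau}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent\emph{Proof: }}
\def\qed{\hfill\rule{4pt}{7pt}\vspace{2ex}}

\begin{document}

\title{Real Kaehler submanifolds in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f\colon M^{2n}\to\R^{2n+p}$ be an isometric immersion of a Kaehler
manifold. With no assumption on $p$ or on the second fundamental form, we
prove that, locally along an open dense subset, $f$ is a holomorphic
submanifold of a complex ruled real Kaehler submanifold whose rulings have
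complex codimension at most $3p/2$. For minimal $f$ the bound is $p$, and
this is optimal. Consequently, in every codimension, rank larger than
$(3p+4)^2/32$ forces a proper Kaehler extension. For minimal submanifolds
the optimal threshold for the rank is asymptotic to $p^{3/2}/6$.
\end{abstract}

A \emph{real Kaehler submanifold} is a smooth isometric immersion
$f\colon M^{2n}\to\R^{2n+p}$ of a connected Kaehler manifold of complex
dimension $n$. Its \emph{rank} $\varrho(x)$ is the complex codimension in
$T_xM$ of the largest complex subspace of the kernel of the second
fundamental form $\alpha$. In low codimension, generic conditions on
$\alpha$ force $f$ to be holomorphic. This was shown by Dajczer and
Rodr\'{\i}guez \cite{DR} for type number at least three, and by de Carvalho,
Chion and Dajczer \cite{CCD} under conditions on the complex $s$-nullities
when $p\leq 11$. The problem behind these results is to describe the
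submanifolds that are not holomorphic.

Such submanifolds are plentiful, because a holomorphic submanifold of a real
Kaehler submanifold is again one. A \emph{Kaehler extension} of $f$ is a real
Kaehler submanifold $F\colon\tilde M^{2n+2s}\to\R^{2n+p}$ together with a
holomorphic isometric embedding $j\colon M\to\tilde M$ such that
$f=F\circ j$. We allow $s=0$, and call the extension \emph{proper} if $s>0$.
We say that $F$ is \emph{complex ruled} if $\tilde M$ is foliated by complex
submanifolds, the \emph{rulings}, that $F$ maps onto open subsets of affine
subspaces.

If $\varrho>p$, then proper extensions exist locally along an open dense
subset for $p=2$ by Dajczer \cite{Da}, for $p=3$ by Dajczer and Gromoll
\cite{DG}, and for $p=4$ by Yan and Zheng \cite{YZ}; see also \cite{CD1}.
Yan and Zheng conjectured that the same holds for $p\leq 11$. Chion and
Dajczer \cite{CD2,CD3} proved this for $p\leq 6$. They also showed that for
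$7\leq p\leq 9$ the submanifold either extends or is complex ruled, and
treated $p=10,11$ under an additional assumption. These arguments rest on a
fact about flat bilinear forms that fails from dimension twelve on \cite{CCD}.

We prove a structure theorem that holds in every codimension.

\begin{theorem}\label{main}
Let $f\colon M^{2n}\to\R^{2n+p}$ be a real Kaehler submanifold. Then every
point of an open dense subset of $M^{2n}$ has a neighborhood on which $f$ has
a complex ruled Kaehler extension whose rulings have complex codimension at
most $3p/2$. If $f$ is minimal, the extension can be taken minimal and with
rulings of complex codimension at most $p$.
\end{theorem}

Thus a real Kaehler submanifold that does not extend properly is itself
complex ruled. The bound $p$ is attained in every codimension; see
Section~\ref{examples}. Since the holomorphic sectional curvature vanishes
along rulings, there is the following intrinsic consequence.

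\begin{corollary}
If $3p<2n$ and no holomorphic sectional curvature of $M^{2n}$ vanishes, then
$f$ has proper Kaehler extensions locally along an open dense subset.
\end{corollary}

The next result says that, once the codimension is fixed, the submanifolds
that do not extend have bounded rank, whatever their dimension.

\begin{theorem}\label{rank}
Let $f\colon M^{2n}\to\R^{2n+p}$ be a real Kaehler submanifold with
$\varrho>(3p+4)^2/32$ everywhere. Then $f$ has proper Kaehler extensions
locally along an open dense subset.
\end{theorem}

No bound linear in $p$ is possible here, and for minimal submanifolds we
find the true growth. Let $R(p)$ be the largest rank of a minimal real
Kaehler submanifold of codimension $p$ no open piece of which has a proper
Kaehler extension. For a complex quartic form $Q$, let $h_i(Q)$ be the
dimension of the span of its partial derivatives of order $i$, and set
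$$
\mu(p)=\max\{h_1(Q):h_2(Q)\leq p\}.
$$
Migliore, Nagel and Zanello \cite{MNZ} proved Stanley's conjecture that the
least value of $h_2(Q)$ subject to $h_1(Q)=r$ is asymptotic to $(6r)^{2/3}$.
Hence $\mu(p)$ is asymptotic to $p^{3/2}/6$.

\begin{theorem}\label{sharp}
For every $p\geq1$ we have $\mu(p)\leq R(p)\leq\mu(p)+3p$. In particular,
$$
\lim_{p\to\infty}R(p)/p^{3/2}=1/6.
$$
\end{theorem}

For submanifolds that are not minimal, we do not know whether $3p/2$ can be
replaced by $p$ in Theorem \ref{main}, nor whether the threshold in Theorem
\ref{rank} can be lowered to the order $p^{3/2}$. In the low codimensions
listed above, the known condition $\varrho>p$ is in general better than ours.

Ruled extensions were developed by Dajczer and Florit \cite{DF} for the study
of isometric deformations. In that setting, Florit and Guimar\~aes \cite{FG}
removed the bounds on the codimension by allowing singular extensions. Both
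ruled extensions and rigidity results were applied to real Kaehler
submanifolds in \cite{CG}. Our extensions are regular. The main difficulty,
pointed out in \cite{CD3}, is that a ruled extension need not be Kaehler. It
comes from the fact that the pluriharmonic nullity, studied in \cite{FHZ},
need not be a holomorphic subbundle. We show that this defect splits into
pieces of rank one, which can be handled one at a time.

\section{The proofs}

We start with three facts from linear algebra. Fix a complex vector space
$\tau$; all dimensions are complex and finite. A \emph{module} $(A,B)$ is a
bilinear map $b\colon\tau\times A\to B$. We write $b_X=b(X,\cdot)$, and
$b(\tau,A')$ stands for the span of the values on $\tau\times A'$. A
\emph{submodule} is a pair of subspaces with $b(\tau,A')\subset B'$, and a
\emph{morphism} is a pair of linear maps that commutes with every $b_X$. If
$b_X$ has maximal rank, then
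\be\label{regular}
b(\tau,\ker b_X)\subset b_X(A),
\ee
since otherwise some $b_{X+tY}$ would have larger rank; cf.\ \cite{Mo}.

We call a module \emph{rich} if $\dim A/A'>\dim B/B'$ for every submodule
with $B'\neq B$. In that case $b(\tau,A)=B$ and $\dim A\geq\dim B$. We call
it \emph{lean} if $\dim A'\leq\dim B'$ for every submodule. Among the
submodules that maximize $\dim A'-\dim B'$, one with the least $\dim B'$ is
called the \emph{core}. This is a term of the Harder--Narasimhan filtration
for the stability of quiver representations \cite{Ki}.

\begin{lemma}\label{core}
Quotients of rich modules are rich, and every morphism from a rich module to
a lean one vanishes. The core is rich, the quotient by it is lean, and it
contains every rich submodule.
\end{lemma}

\proof The first claim follows by taking preimages of submodules. A module
that is both rich and lean is zero, and this gives the second claim. The
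core is rich and its quotient is lean by its definition. Hence any rich
submodule maps to zero in that quotient.\qed

\begin{lemma}\label{orth}
Let $(A_1,B_1)$ and $(A_2,B_2)$ be rich, and let $\langle\,,\rangle$ be a
bilinear pairing of $B_1$ with $B_2$. If
$\langle b_1(X,a_1),b_2(Y,a_2)\rangle$ is symmetric in $X,Y$, then the
pairing is zero.
\end{lemma}

\proof Otherwise, dividing by its kernels, we may assume that the pairing is
nondegenerate and $B_i\neq0$. Choose $X$ such that both maps $b_i(X,\cdot)$
have positive rank $r_i$. By the symmetry,
$(\ker b_1(X,\cdot),\,b_2(X,A_2)^\perp)$ is a submodule of $(A_1,B_1)$, so
$r_1>r_2$. In the same way $r_2>r_1$, a contradiction.\qed

The next fact is a form of Cartan's inequality for prolongations.

\begin{lemma}\label{prolong}
If $(A,B)$ is lean, the linear maps $L\colon\tau\to A$ such that $b(X,LY)$
is symmetric in $X,Y$ form a space of dimension at most $2\dim A$.
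\end{lemma}

\proof We argue by induction on $\dim A$. Take $b_X$ of maximal rank and set
$A'=\ker b_X$. Leanness and \eqref{regular} give
$\dim A'\leq\dim A-\dim A'$. If $LX=0$, then $L$ takes values in $A'$. Thus
the dimension is at most $\dim A+2\dim A'\leq2\dim A$.\qed

From now on $f$ is a real Kaehler submanifold. Let
$E=M\times\C^{2n+p}$ carry the complex bilinear extension $(\,,)$ of the
Euclidean inner product. We regard the complexified tangent bundle
$T=\tau\oplus\bt$, where $\tau=T^{1,0}M$, and the complexified normal bundle
$N$ as subbundles of $E$. Then $\tau$ is isotropic and
$\tau^\perp=\tau\oplus N$. The derivative of a section $u$ of $E$ along a
section $X$ of $T$ is written $Xu$, and we constantly use that
$$
X(Yu)=Y(Xu)+[X,Y]u.
$$
For subbundles $\mathcal D\subset T$ and $A\subset E$, we denote by
$\mathcal DA$ the span of $A$ and of the derivatives of its sections along
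$\mathcal D$. We say that $A$ is \emph{$\mathcal D$-invariant} if
$\mathcal DA=A$. We use the same notation for a single vector field.

To prove our results it suffices to find, inside any open set, a smaller
one where the conclusion holds. We therefore shrink $M$ without comment,
finitely many times, so that all the subspaces that appear form smooth
subbundles. This also applies to cores, which are unique by Lemma \ref{core}
and so depend semialgebraically on $b$.

For $X,Y\in\tau$ we write
$$
XY=\nabla_XY+S(X,Y),\qquad \bar XY=\nabla_{\bar X}Y+H(Y,\bar X),
$$
where $S$ and $H$ are components of $\alpha$. By \cite{DR}, $f$ is minimal
if and only if $H=0$. The curvature tensor of a Kaehler manifold vanishes on
pairs of vectors of the same type. Hence the Gauss equation gives
\be\label{gauss}
(\alpha(X,Z),\alpha(Y,W))=(\alpha(X,W),\alpha(Y,Z))
\ee
for $X,Y\in T$ and $Z,W\in\tau$. Set
$$
K=\{Y\in\tau:H(Y,\bt)=0\},\qquad N_H=H(\tau,\bt).
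$$
Being invariant under conjugation, $N_H$ is nondegenerate. The rank
$\varrho$ is the codimension in $\tau$ of $\{Y\in K:S(\tau,Y)=0\}$.

The following criterion produces all our extensions.

\begin{proposition}\label{extension}
Let $U\supset\tau$ be an isotropic subbundle of $E$ orthogonal to $N_H$.
Let $\Lambda\subset\Theta\subset U$ be subbundles such that
$$
T\Lambda\subset U,\qquad \Theta=(\Theta\cap\tau)+\Lambda,\qquad
\big(\bt+(\Theta\cap\tau)\big)\Lambda\subset\Theta,
$$
and let $\Lambda'$ be a complement of $\Lambda\cap\tau$ in $\Lambda$. Then
$F(x,\lambda)=f(x)+\lambda+\bar\lambda$ defines a Kaehler extension of $f$
on a neighborhood $\tilde M$ of the zero section of $\Lambda'$. Its
$(1,0)$-tangent spaces contain $\Lambda$, and it is minimal if $f$ is.
\end{proposition}

\proof We have $dF=\omega+\bar\omega$, where $\omega=\partial f+d\lambda$ is
a one-form on $\tilde M$ with values in $U$. It is injective on real tangent
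vectors along the zero section, and so we may assume this everywhere. Since
$U\cap\bar U=0$, the map $F$ is an immersion. Extending a given point
$\lambda$ to a section of $\Lambda'$, the image of $\omega$ there is
$$
\tilde\tau=\Lambda'+\{X+X\lambda+\bar X\lambda:X\in\tau\}.
$$
The vectors of this sum with $X\in\Theta\cap\tau$ lie in
$\Theta=(\Theta\cap\tau)\oplus\Lambda'$, and they fill it by injectivity.
Since $\bar X\lambda\in\Theta$ for all $X$, we obtain
$\tilde\tau=\Theta+\{X+X\lambda:X\in\tau\}$. Thus $\tilde\tau$ is a complex
isotropic subspace, and it defines an orthogonal almost complex structure on
$\tilde M$.

For real vector fields on $\tilde M$ consider
$(\xi_1\omega(\xi_2),\omega(\xi_3))$. This is skew in $\xi_2,\xi_3$ because
$U$ is isotropic. It is symmetric in $\xi_1,\xi_2$ because
$d\omega=d\partial f$ takes values in $N_H\subset U^\perp$. Hence it
vanishes. So the derivatives of sections of $\tilde\tau$ are orthogonal to
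$\tilde\tau$, that is, the almost complex structure is parallel. The zero
section is holomorphic since $\tilde\tau\supset\tau$ along it. Finally
$\omega=\partial F$, so $F$ is minimal when $d\omega=0$.\qed

The isotropic bundles we need come from chains. A \emph{chain} consists of
subbundles
$$
0=A_0\subset A_1\subset\dots\subset A_m,\qquad
\tau=U_0\subset U_1\subset\dots\subset U_m\subset\tau^\perp
$$
such that, for $1\leq i\leq m$, we have $A_i\subset U_{i-1}$,
$\tau A_i\subset U_i$, and the module
$\mathcal M_i=(A_i/A_{i-1},U_i/U_{i-1})$ defined by $(X,a)\mapsto Xa$ is
rich at every point.

\begin{lemma}\label{chain}
In any chain, $U_m$ is isotropic and
$$
\dim A_m-\dim U_m/\tau\geq\dim A_1-\dim U_1/\tau.
$$
If $W$ is a section of $\tau$ with $W\tau\subset U_m$, then the chain can be
continued to one that ends with $WA_m$ and $WU_m$.
\end{lemma}

\proof We show that $(U_i,U_j)=0$ by induction on $i+j$. This holds if
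$ij=0$. Otherwise the induction hypothesis lets us pair $U_i/U_{i-1}$ with
$U_j/U_{j-1}$. For sections $a$ of $A_i$ and $a'$ of $A_j$ we have
$(a,\tau a')=0$, since $a\in U_{i-1}$. Therefore
$(Xa,Ya')=-(a,X(Ya'))$ is symmetric in $X,Y\in\tau$, and Lemma \ref{orth}
applies. The inequality holds because each $\mathcal M_i$ is rich.

Set $A_{m+i}=A_m+WA_i$ and $U_{m+i}=U_m+WU_i$ for $1\leq i\leq m$. Then
$A_{m+i}\subset U_m$. For $u\in U_m$ and $X\in\tau$ we have
$(Wu,X)=-(u,WX)=0$, so $U_{m+i}\subset\tau^\perp$. Also
$X(Wa)\equiv W(Xa)$ modulo $U_m$ for $a\in A_m$. Thus
$\tau A_{m+i}\subset U_{m+i}$, and differentiation along $W$ is a morphism of
$\mathcal M_i$ onto $\mathcal M_{m+i}$. The latter is then rich.\qed

The next two lemmas measure how far $K$ is from being holomorphic. The
estimate in part $(i)$ rests on an argument from \cite{FHZ,CCD}, and the
algebra used in $(ii)$ is a Hermitian version of Harrison's center of a form
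\cite{Ha}.

\begin{lemma}\label{blocks}
$(i)$ We have $S(\tau,K)\perp N_H$ and $\dim K-\dim S(\tau,K)\geq n-p$.

\noindent $(ii)$ There are subbundles $\tau_1,\dots,\tau_q$ of $\tau$
containing $K$ with $\tau/K=\bigoplus V_j$, where $V_j=\tau_j/K$, such that
$H(\tau_i,\bt_j)=0$ for $i\neq j$ and the bundles $N_j=H(\tau_j,\bt_j)$ are
mutually orthogonal. For $Y\in K$, the map $Z\mapsto\nabla_{\bar Z}Y$ induces
an antilinear endomorphism $P_Y$ of $\tau/K$ that preserves each $V_j$. The
restrictions $P_Y|_{V_j}$ are multiples of a single map, which is invertible
or zero.

\noindent $(iii)$ We have $[\tau_i,\tau_j]\subset\tau_i+\tau_j$. If $W$ is a
section of $K$, then $\nabla_W\bt_j\subset\bt_j$, $WN_j=N_j$, and
\be\label{WH}
W\big(H(X,\bar Z)\big)=H([W,X],\bar Z)+H(X,\nabla_W\bar Z).
\ee
\end{lemma}

\proof $(i)$ The orthogonality follows from \eqref{gauss}. Choose $Z$ such
that $H(\cdot,\bar Z)$ has maximal rank, and let $H(Y,\bar Z)=0$. By
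\eqref{regular} the real vector $H(Y,\bar Y)$ lies in $H(\tau,\bar Z)$, and
by \eqref{gauss} it is orthogonal to that space. Hence it vanishes. Then
$|H(Y,\bar X)|^2=(H(Y,\bar Y),H(X,\bar X))=0$ for all $X$, that is, $Y\in K$.
Thus $n-\dim K\leq\dim N_H$, while $\dim S(\tau,K)\leq p-\dim N_H$.

$(ii)$ If $H=0$ take $q=1$ and $\tau_1=\tau$. Otherwise set $V=\tau/K$. For a
basis $e_a$ of $V$, the Hermitian form
$g(X,Y)=\sum_a(H(X,\bar Y),H(e_a,\bar e_a))$ is positive definite, since
$g(X,X)=\sum_a|H(X,\bar e_a)|^2$ by \eqref{gauss}. Let $\mathcal C$ be the
algebra of endomorphisms $C$ of $V$ for which there is $C^*$ with
$H(CX,\bar Y)=H(X,\overline{C^*Y})$. Then $C^*\in\mathcal C$ is the
$g$-adjoint of $C$. For fixed $Y,W$, the form
$\Phi(X,Z)=(H(X,\bar Y),H(Z,\bar W))$ is symmetric by \eqref{gauss}. Moving
$C$ to the slot of $Y$, using the symmetry and moving it back, we get
$\Phi(CX,Z)=\Phi(X,CZ)$. Consequently $\Phi([C,C']X,Z)=0$ for all $Y,Z,W$,
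so $\mathcal C$ is commutative. It is therefore spanned by the projections
of a $g$-orthogonal decomposition $V=\bigoplus V_j$. The two identities
satisfied by these projections give $H(V_i,\bar V_j)=0$ and $N_i\perp N_j$.
Each $N_j$ is invariant under conjugation, hence nondegenerate.

For $Y\in K$, the Codazzi equation says that $H(\nabla_{\bar Z}Y,\bar W)$ is
symmetric in $Z,W\in\tau$. Thus $P_Y$ is well defined on $V$. Taking
$Z\in V_i$ and $W\in V_j$ shows that it preserves the decomposition. If
$P,P'$ are two such maps, this symmetry and its conjugate give
$$
H(PP'X,\bar W)=H(PW,\overline{P'X})=H(X,\overline{P'PW}).
$$
So $PP'\in\mathcal C$ is a scalar on each $V_j$, and
$g(P^2X,X)=g(PX,PX)$. Hence $P|_{V_j}$ is zero or invertible, and in the
second case $P'|_{V_j}$ is a multiple of it.

$(iii)$ Let $X\in\tau_i$, $X'\in\tau_j$ and $Z\in\tau_l$ with $l\neq i,j$.
The $N_l$-component of the Codazzi equation
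$(\nabla_X\alpha)(X',\bar Z)=(\nabla_{X'}\alpha)(X,\bar Z)$ reads
$H([X,X'],\bar Z)=0$. This proves the first claim. The left side of
\eqref{WH} has no tangent part, since $\alpha(W,T)\perp N_H$. Its normal part
is given by $(\nabla_W\alpha)(X,\bar Z)=-H(\nabla_XW,\bar Z)$, which proves
\eqref{WH}. Taking there $Z\in\tau_j$, first with $X\in\tau_j$ and then with
$X\in\tau_i$ for $i\neq j$, gives the remaining claims.\qed

Set $K_j^0=K$ and
$$
K_j^{m+1}=\{Y\in K_j^m:\nabla_{\bar Z}Y\in K_j^m\ \mbox{for all}\
Z\in\tau_j\}.
$$
For a multi-index $k=(k_1,\dots,k_q)$ let $K^k=\bigcap_jK_j^{k_j}$ and
$|k|=\sum_jk_j$. We denote by $e_j$ the unit multi-indices.

\begin{lemma}\label{flags}
The bundle $K^k$ is $\bar K$-invariant, $\dim K^k/K^{k+e_j}\leq1$, and
$\bt_jK^{k+e_j}\subset K^k$.
\end{lemma}

\proof On sections of $K$ we have $\bar ZY=\nabla_{\bar Z}Y$. By Lemma
\ref{blocks}, $K$ is $\bar K$-invariant and $\bt_jK\subset\tau_j$. As
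$[K,\tau_j]\subset\tau_j$, commuting derivatives shows by induction that
every $K_j^m$ is $\bar K$-invariant.

By Lemma \ref{blocks}$(ii)$ we can write $P_Y|_{V_j}=t(Y)P$, where $t$ is a
linear form and $P$ is invertible, unless $K_j^1=K$, in which case
$K_j^m=K$ for all $m$. So $K_j^1$ has codimension at most one. If
$\dim V_j=1$, then differentiation along one $\bar Z\in\bt_j\setminus\bar K$
embeds $K_j^m/K_j^{m+1}$ into $K_j^{m-1}/K_j^m$. If $\dim V_j\geq2$, then for
$Y\in K_j^1$ and $Z,Z'\in\tau_j$ the commutation rule gives
$t(\bar Z'Y)PZ=t(\bar ZY)PZ'$, and hence $K_j^2=K_j^1$. This proves the
second claim.

For the last claim it suffices to show that
$$
\bar Z(K_i^m\cap K_j^1)\subset K_i^m\quad\mbox{for $Z\in\tau_j$ and $i\neq j$}.
$$
This is clear for $m=0$. Let $Z'\in\tau_i$, and recall that
$[Z,Z']\in\tau_i+\tau_j$. If $Y\in K_i^1\cap K_j^1$, then
$\bar Z'(\bar ZY)\in\tau_i$ and $\bar Z(\bar Z'Y)\in\tau_j$ differ by an
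element of $K$. So both lie in $K$, which is the case $m=1$. Now let
$Y\in K_i^{m+1}\cap K_j^1$ with $m\geq1$. By the case $m=1$ we have
$\bar Z'Y\in K_i^m\cap K_j^1$. By induction $\bar ZY$ and
$\bar Z'(\bar ZY)=\bar Z(\bar Z'Y)+[\bar Z',\bar Z]Y$ lie in $K_i^m$, that
is, $\bar ZY\in K_i^{m+1}$.\qed

We can now construct the isotropic bundle that will contain the
$(1,0)$-tangent spaces of the extension.

\begin{proposition}\label{closed}
There are a multi-index $k$, which is zero if $H=0$, and a chain ending with
bundles $A$ and $U$, with the following properties. Here $d=\dim U/\tau$ and
$\Delta_k=\{W\in K^k:W\tau\subset U\}$.

\noindent $(a)$ $|k|\leq p/2-d$ and $\dim A_1-\dim U_1/\tau\geq n-p-|k|$.
Moreover $A_1\subset\Delta_k$, and $A$ is obtained from $A_1$ by repeated
differentiation along sections of $\Delta_k$.

\noindent $(b)$ $U$ is orthogonal to $N_H$ and $\Delta_k$-invariant.

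\noindent $(c)$ For each $u\in U$ there is $\xi\in\tau$ such that
$\bar Zu\equiv H(\xi,\bar Z)$ modulo $U$ for all $Z\in\tau$.
\end{proposition}

\proof For any $k$, let $(D(k),B(k))$ be the core of the module
$S\colon\tau\times K^k\to S(\tau,K)$. By Lemmas \ref{blocks} and \ref{flags},
$$
\dim D(k)-\dim B(k)\geq n-p-|k|.
$$
Start a chain with $A_1=D(k)$ and $U_1=\tau\oplus B(k)$. As long as there is
a section $W$ of $K^k$ with $W\tau\subset U_m$ and $WU_m\neq U_m$, continue
the chain by Lemma \ref{chain}. The process ends with an isotropic bundle
$U(k)$. It is the smallest bundle containing $\tau\oplus B(k)$ that is
invariant under every $W\in K^k$ for which $W\tau$ is contained in it. It is
orthogonal to $N_H$, because $\tau\oplus B(k)$ is and $N_H$ is $K$-invariant.
By Lemma \ref{core} we have $D(k+e_j)\subset D(k)$, and so
$U(k+e_j)\subset U(k)$.

Starting from $k=0$, replace $k$ by $k+e_j$ whenever $U(k+e_j)\neq U(k)$. We
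reach a $k$ with $U(k+e_j)=U(k)=:U$ for all $j$. If $H=0$, all $K^k$ coincide
and we stop at $k=0$. Each replacement lowers the dimension, and
$\dim U(0)/\tau\leq p/2$ by isotropy. This gives $(a)$ and $(b)$.

Fix $j$ and set $k'=k+e_j$. Let $U^*$ consist of those $u\in U$ for which
there is $\xi\in\tau$ with $\bar Zu\equiv H(\xi,\bar Z)$ modulo $U$ for all
$Z\in\tau_j$. We can always take $\xi\in\tau_j$, and then add the vectors
$\xi$ obtained for the different $j$. So $(c)$ follows once we show that
$U^*\supset U(k')$. Clearly $\tau\subset U^*$. In the rest of the proof
$Z\in\tau_j$.

For $Y\in K$ and $X\in\tau$, the Codazzi equation gives
$$
\nabla^\perp_{\bar Z}\big(S(X,Y)\big)\equiv
S(\nabla_{\bar Z}X,Y)+S(X,\nabla_{\bar Z}Y)\quad\mbox{modulo }N_H.
$$
Together with Lemma \ref{flags}, this shows that differentiation along
$\bar Z$ is a morphism from $(D(k'),B(k'))$ to
$(K^k/D(k),N/(B(k)+N_H))$. The first module is rich. The second is lean,
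since $S(\tau,K)\cap N_H=0$. Hence $\bar ZD(k')\subset D(k)$. For a section
$Y$ of $D(k')$ we obtain $\bar Z(XY)=X(\bar ZY)+[\bar Z,X]Y\in U$. Thus
$B(k')\subset U^*$.

Now let $W$ be a section of $K^{k'}$ with $W\tau\subset U^*$, and set
$W'=\bar ZW\in K^k$. For $X\in\tau$ we have
$$
XW'=\bar Z(XW)+[X,\bar Z]W\in U+N_H.
$$
Since $XW'\perp N_H$, it follows that $W'\in\Delta_k$. So both $W$ and $W'$
leave $U$ invariant. If $u$ is a section of $U^*$, with associated field
$\xi$, then Lemma \ref{blocks}$(iii)$ gives, modulo $U$,
\begin{align*}
\bar Z(Wu)&=W(\bar Zu)+W'u-(\nabla_W\bar Z)u\\
&\equiv W\big(H(\xi,\bar Z)\big)-H(\xi,\nabla_W\bar Z)=H([W,\xi],\bar Z).
\end{align*}
Hence $WU^*=U^*$, and $U^*\supset U(k')$ by the minimality of $U(k')$.\qed

\noindent{\em Proof of Theorem \ref{main}:} Take $k$ and $U$ from Proposition
\ref{closed}. By $(c)$,
\be\label{barU}
\bt_jU\subset U+N_j\quad\mbox{and}\quad\bar KU=U.
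\ee
For a multi-index $l$ set $\Delta_l=\{W\in K^l:W\tau\subset U\}$. Among the
$l\leq k$ for which $U$ is $\Delta_l$-invariant choose a minimal one, and set
$\Delta=\Delta_l\supset\Delta_k$. We construct bundles $\Lambda$ and $\Theta$
as in Proposition \ref{extension} with $\Lambda\cap\tau=\Delta$.
\vspace{1ex}

\noindent\emph{Step 1: The antiholomorphic derivatives of $\Delta$.} For
sections $W$ of $\Delta$ and $Z$ of $\tau_j$, set $v=\bar ZW\in\tau_j$. For a
section $u$ of $U$ we have
$$
vu=\bar Z(Wu)-W(\bar Zu)+(\nabla_W\bar Z)u.
$$
Hence $vU\subset U+N_j$, by \eqref{barU} and Lemma \ref{blocks}$(iii)$. If
$v\in K$, then also $vU\perp N_H$, and so $vU=U$. In particular, $v\in K^l$
implies $v\in\Delta$.

Call $j$ \emph{active} if $\Delta\not\subset K_j^1$, in which case $l_j=0$.
Let $\tau'$ and $N'$ be the sums of $K$ with the active $\tau_j$, and of the
active $N_j$, respectively. Define $\tau''$ and $N''$ in the same way from
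the inactive indices. We claim that $\Delta$ is $\bt''$-invariant.

If $Z\in K$, then $v\in K^l$ by Lemma \ref{flags}. Let $j$ be inactive, so
that $v\in K$. If $l_j=0$, then $\Delta\subset K^{l+e_j}$ and again
$v\in K^l$. If $l_j>0$, then $v\in K^{l-e_j}$. Were $v\notin K^l$, we would
have $\Delta_{l-e_j}=\Delta+\C v$ by Lemma \ref{flags}, and this bundle would
leave $U$ invariant, against the choice of $l$. The claim follows.

Set $\Theta_0=\bt\Delta\subset\tau$. It is $\bt''$-invariant by the claim and
the commutation rule. By Lemma \ref{blocks}$(ii)$ we have
$\Theta_0+K=\tau'$. By what precedes,
\be\label{act}
(\bt'+\Theta_0)U\subset U+N'\quad\mbox{and}\quad\bt''U\subset U+N''.
\ee

\noindent\emph{Step 2: A decomposition.} Consider the subbundles
$$
\Gamma=\{u\in U:Tu\subset U+N'\},\qquad\Gamma_0=\{u\in U:Tu\subset U\}.
$$
We have $\Delta\subset\Gamma_0$, and $\Theta_0\subset\Gamma$ by \eqref{act}
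and the symmetry of $\alpha$. We claim that $\Gamma=\Theta_0+\Gamma_0$.

Let $u$ be a section of $\Gamma$ and take $\xi$ as in $(c)$. Then
$H(\xi,\bt)\subset N'$, so $\xi\in\tau'$, and we may assume that
$\xi\in\Theta_0$. Thus $u_0=u-\xi$ is a section of $\Gamma$ with
$\bt u_0\subset U$. For sections $v$ of $\Theta_0$ and $X,Z$ of $\tau$ we
have $(u_0,Tv)=0$, and therefore
$$
(Xu_0,\bar Zv)=-(u_0,X(\bar Zv))=-(u_0,\bar Z(Xv))=(\bar Zu_0,Xv)=0.
$$
So the $N'$-component of $Xu_0$ is orthogonal to $H(\Theta_0,\bt)=N'$, and
it vanishes. Hence $u_0\in\Gamma_0$, as claimed.
\vspace{1ex}

\noindent\emph{Step 3: The bundles $\Lambda$ and $\Theta$.} Set
$\mathcal F=\bt+\Theta_0$, and define recursively
$$
\Lambda_m=\Theta_m\cap\Gamma_0,\qquad
\Theta_{m+1}=\Theta_m+\mathcal F\Lambda_m.
$$
We show by induction that $\Theta_m$ is contained in $\Gamma$ and is
$\bt''$-invariant. This holds for $m=0$. Assume it for $m$, and let $a$ be a
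section of $\Lambda_m$. For any sections $X,W$ of $T$ we have $Wa\in U$ and
\be\label{swap}
X(Wa)\equiv W(Xa)\quad\mbox{modulo }U.
\ee
If $W\in\bt''$, then $Wa\in\Theta_m\subset\Gamma$. So the left side of
\eqref{swap} lies in $U+N'$, while the right side lies in $U+N''$. Hence
$Wa\in\Gamma_0$, that is, $\Lambda_m$ is $\bt''$-invariant. If
$W\in\bt'+\Theta_0$, then \eqref{act} and \eqref{swap} give $Wa\in\Gamma$.
Thus $\Theta_{m+1}\subset\Gamma$. Since $\Theta_0$ is $\bt''$-invariant, we
have $[\bt'',\mathcal F]\subset\mathcal F$. So for $Z\in\tau''$ and
$W\in\mathcal F$,
$$
\bar Z(Wa)=W(\bar Za)+[\bar Z,W]a\in\mathcal F\Lambda_m.
$$
This completes the induction.

The two sequences stabilize at bundles $\Theta$ and
$\Lambda=\Theta\cap\Gamma_0$ with $\mathcal F\Lambda\subset\Theta$. By Step 2
we have $\Theta=\Theta_0+\Lambda$. The bundle $\Lambda\cap\tau$ lies in $K$,
because $U\cap N_H=0$, and it is $\bt''$-invariant. So it lies in $K_j^m$ for
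every $m$ and every inactive $j$, and hence in $K^l$. It follows that
$\Lambda\cap\tau=\Delta$ and $\Theta\cap\tau=\Theta_0$. Thus Proposition
\ref{extension} applies and gives a Kaehler extension $F$.
\vspace{1ex}

\noindent\emph{Step 4: The rulings.} The bundle $U$ is invariant under
$\Delta+\bar\Delta\subset\mathcal F$. By \eqref{swap}, so is $\Lambda$. In
particular $\Delta=\Lambda\cap\tau$ is parallel along $\Delta+\bar\Delta$,
so that the real points of $\Delta+\bar\Delta$ form an integrable
distribution. Along a leaf, $\Lambda$ is a constant subspace of $\C^{2n+p}$.
The part of $\tilde M$ over that leaf has real dimension $2\dim\Lambda$, and
$F$ maps it into a translate of $\{\lambda+\bar\lambda:\lambda\in\Lambda\}$.
It is thus a ruling, and its complex codimension is $r=n-\dim\Delta$. Since
$A_1\subset\Delta$, part $(a)$ gives $r\leq p+|k|\leq3p/2$. If $f$ is
minimal, then $k=0$ and $F$ is minimal.\qed

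\noindent{\em Proof of Theorem \ref{rank}:} We keep the notation of the
previous proof, and assume that the extension obtained there is not proper.
Then $\Lambda=\Delta$, and $\Delta$ is $\Delta$-invariant. Hence
$S(\Delta,\Delta)=0$, and $A\subset\Delta$ by $(a)$. Lemma \ref{chain} and
$(a)$ yield
$$
r\leq n-\dim A\leq p+|k|-d\leq3p/2-2d.
$$
The map $Y\mapsto S(\cdot,Y)$ sends $\Delta$ into
$\mathrm{Hom}(\tau/\Delta,U/\tau)$, and its kernel has codimension at most
$r+rd$ in $\tau$. Therefore
$$
\varrho\leq(3p/2-2d)(1+d)\leq(3p+4)^2/32,
$$
contrary to the assumption.\qed

\noindent{\em Proof of the upper bound in Theorem \ref{sharp}:} Let $f$ be
minimal, and assume that no open piece of it has a proper Kaehler extension.
Set $G=(\tau+S(\tau,\tau))^\perp$. Then $\tau\subset G$ and
$\tau G\subset\tau^\perp$. As $H=0$, both $\tau$ and $G$ are $\bt$-invariant.

We build a chain by letting $(A_i/A_{i-1},U_i/U_{i-1})$ be the core of the
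module
$$
\big((G\cap U_{i-1})/A_{i-1},\ \tau^\perp/U_{i-1}\big),\qquad(X,a)\mapsto Xa,
$$
until this core is zero. If $A_{i-1}$ and $U_{i-1}$ are $\bt$-invariant, then
differentiation along any $\bar Z$ is a morphism from the core to the
quotient by it, and so it vanishes. Hence all $A_i$ and $U_i$ are
$\bt$-invariant, that is, they are holomorphic subbundles of $E$. The chain
ends with bundles $A$ and $U$ such that $U$ is isotropic and the module
$((G\cap U)/A,\tau^\perp/U)$ is lean. In particular
$$
\dim(G\cap U)/A\leq p.
$$

If $A\not\subset\tau$, take a holomorphic section $a$ of $A$ that is nowhere
in $\tau$. Proposition \ref{extension} with $\Lambda=\Theta=\C a$ then gives
a proper extension. Therefore $A\subset\tau$, with codimension at most $p$.

By \eqref{gauss}, the form
$$
Q(X_1,X_2,X_3,X_4)=(S(X_1,X_2),S(X_3,X_4))
$$
is symmetric on $\tau$, and $h_2(Q)\leq p$. So its kernel $K_Q$ has
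codimension $h_1(Q)\leq\mu(p)$. If $Y$ is a section of $A\cap K_Q$ and
$X\in\tau$, then $XY\in G\cap U$. The class $L_YX$ of $XY$ modulo $A$ is
tensorial in $X$ and $Y$, and $X'(XY)$ is symmetric in $X,X'$ modulo $U$. By
Lemma \ref{prolong}, the maps $L_Y$ span a space of dimension at most $2p$.
If $L_Y=0$, then $S(\tau,Y)=0$ because $A\subset\tau$. Hence
$\varrho\leq p+\mu(p)+2p$ on an open dense subset, and everywhere by
semicontinuity.\qed

\begin{remarks}{\em
$(1)$ The loss of $p/2$ in Theorem \ref{main} comes only from the multi-index
$k$. If $K$ is a holomorphic subbundle of $\tau$, then $k=0$, and the rulings
have codimension at most $p$ even if $f$ is not minimal.
\vspace{1ex}

\noindent $(2)$ The proof of Theorem \ref{sharp} shows that a minimal
submanifold with $\varrho>\mu(p)+3p$ has, locally along an open dense subset,
a proper extension that is minimal.
}\end{remarks}

\section{Examples}\label{examples}

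In this section we prove the lower bound in Theorem \ref{sharp}, and we show
that the bound $p$ in Theorem \ref{main} cannot be improved. Both facts use
the following obstruction.

\begin{lemma}\label{obstruction}
If $S(\tau,\tau)=N$ at some point, then $f$ has no proper Kaehler extension.
\end{lemma}

\proof Let $\tilde\tau\supset\tau$ be the $(1,0)$-tangent bundle of an
extension. Derivatives of its sections are orthogonal to it. Hence at that
point $\tilde\tau$ is orthogonal to $\tau+S(\tau,\tau)=\tau^\perp$, and so
$\tilde\tau=\tau$.\qed

Consider the product of $p$ minimal surfaces in $\R^3$ without flat points
and of $\C^{n-p}$. It has codimension $p$, and no open piece of it has a
proper extension by Lemma \ref{obstruction}. A vector $Y\in\tau$ with
$S(Y,Y)=0$ is tangent to $\C^{n-p}$. Thus its complex rulings have
codimension at least $p$.

\begin{proposition}\label{realize}
Let $Q$ be a quartic form on $\C^n$ with $h_1(Q)=n$ and $h_2(Q)=p$. Then
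there is a minimal real Kaehler submanifold $f\colon M^{2n}\to\R^{2n+p}$ of
rank $n$ no open piece of which has a proper Kaehler extension.
\end{proposition}

\proof Regard $Q$ as a symmetric four-linear form. The bilinear form it
induces on the symmetric square of $\C^n$ has rank $p$. Dividing by its
radical, we obtain a symmetric bilinear map $\beta\colon\C^n\times\C^n\to\C^p$
whose values span $\C^p$ and such that
$$
(\beta(x,y),\beta(z,w))=Q(x,y,z,w).
$$
Its kernel is zero since $h_1(Q)=n$. Identify $\C^{2n+p}$ isometrically with
$\C^n\oplus(\C^n)^*\oplus\C^p$, endowed with the quadratic form
$2w(z)+(u,u)$, and set
$$
\phi(z)=\Big(z,\,-\frac16Q(z,z,z,\cdot),\,\frac12\beta(z,z)\Big).
$$
Then
$$
(d\phi(X),d\phi(X))=-Q(z,z,X,X)+(\beta(z,X),\beta(z,X))=0.
$$
So $\omega=d\phi$ is closed and injective with complex isotropic image. As in
the proof of Proposition \ref{extension}, $f=\phi+\bar\phi$ is a minimal real
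Kaehler submanifold. At the origin $S=\beta$ under the identification
$N=\tau^\perp/\tau=\C^p$. Hence $\varrho=n$ and $S(\tau,\tau)=N$ on a
neighborhood $M$ of the origin, and Lemma \ref{obstruction} applies.\qed

\noindent{\em Proof of the lower bound in Theorem \ref{sharp}:} Adding to $Q$
the fourth power of a new variable raises both $h_1(Q)$ and $h_2(Q)$ by one.
So $\mu(p)$ is attained by a form with $h_2(Q)=p$, which we may write in
$h_1(Q)$ variables. Proposition \ref{realize} then gives
$R(p)\geq\mu(p)$.\qed

Explicit examples come from the construction of Stanley \cite{St}. Take
$Q=\sum_{|\gamma|=3}y_\gamma x^\gamma$, where $x\in\C^m$ and there is one
variable $y_\gamma$ for each cubic monomial. The resulting submanifolds have
$$
p=m(m+1)\quad\mbox{and}\quad\varrho=n=m+\binom{m+2}{3},
$$
so they attain the growth $p^{3/2}/6$. They are ruled by the subspaces
$x=\mathrm{const}$, of complex codimension $m$. Their rank first exceeds
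their codimension for $m=3$, where $p=12$. This is the dimension of the
algebraic counterexamples in \cite{CCD}.

\begin{thebibliography}{99}

\bibitem{CCD} A. de Carvalho, S. Chion and M. Dajczer, \emph{Holomorphicity
of real Kaehler submanifolds}, arXiv:1909.09989.

\bibitem{CG} A. de Carvalho and F. Guimar\~aes, \emph{Real K\"ahler
submanifolds in codimension 6}, arXiv:1905.03805.

\bibitem{CD1} S. Chion and M. Dajczer, \emph{Real Kaehler submanifolds in
codimension up to four}, arXiv:2204.11287.

\bibitem{CD2} S. Chion and M. Dajczer, \emph{The second fundamental form of
the real Kaehler submanifolds}, arXiv:2302.12038.

\bibitem{CD3} S. Chion and M. Dajczer, \emph{Non-holomorphic Kaehler
submanifolds of Euclidean space}, arXiv:2312.07287.

\bibitem{Da} M. Dajczer, \emph{A characterization of complex hypersurfaces in
$\C^m$}, Proc. Amer. Math. Soc. 105 (1989), 425--428.

\bibitem{DF} M. Dajczer and L. Florit, \emph{Genuine deformations of
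submanifolds}, Comm. Anal. Geom. 12 (2004), 1105--1129.

\bibitem{DG} M. Dajczer and D. Gromoll, \emph{Real Kaehler submanifolds in
low codimension}, Differential Geom. Appl. 7 (1997), 389--395.

\bibitem{DR} M. Dajczer and L. Rodr\'{\i}guez, \emph{Rigidity of real Kaehler
submanifolds}, Duke Math. J. 53 (1986), 211--220.

\bibitem{FG} L. Florit and F. Guimar\~aes, \emph{Singular genuine rigidity},
Comment. Math. Helv. 95 (2020), 279--299.

\bibitem{FHZ} L. Florit, W. Hui and F. Zheng, \emph{On real K\"ahler
Euclidean submanifolds with non-negative Ricci curvature}, J. Eur. Math. Soc.
7 (2005), 1--11.

\bibitem{Ha} D. Harrison, \emph{A Grothendieck ring of higher degree forms},
J. Algebra 35 (1975), 123--138.

\bibitem{Ki} A. King, \emph{Moduli of representations of finite dimensional
algebras}, Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem{MNZ} J. Migliore, U. Nagel and F. Zanello, \emph{On the degree two
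entry of a Gorenstein $h$-vector and a conjecture of Stanley}, Proc. Amer.
Math. Soc. 136 (2008), 2755--2762.

\bibitem{Mo} J. D. Moore, \emph{Submanifolds of constant positive curvature
I}, Duke Math. J. 44 (1977), 449--484.

\bibitem{St} R. Stanley, \emph{Hilbert functions of graded algebras}, Adv.
Math. 28 (1978), 57--83.

\bibitem{YZ} J. Yan and F. Zheng, \emph{An extension theorem for real
K\"ahler submanifolds in codimension four}, Michigan Math. J. 62 (2013),
421--441.

\end{thebibliography}

\end{document}
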